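\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcal}[1]{\mathcal{#1}}
\newcommand{\diff}{\mathop{}\mathopen{}\mathrm{d}}
\newcommand{\defi}{\overset{(\mathrm{def})}{=}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the free energy expansion\\ for $\beta$-ensembles at high temperature}
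\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dworaczek Guera proved that the logarithm of the partition function of the real $\beta$-ensemble with $N\beta=2P$ has an asymptotic expansion to all orders in $1/N$, when the potential is a smooth bounded perturbation of a quadratic one. We give a short, self-contained proof of this theorem, including the formulas for the first two coefficients, in which one explicit constant has to be corrected. The expansion is obtained for every measurable potential with sufficient logarithmic growth.

The proof uses neither the hierarchy of loop equations nor concentration of measure. Under the product of thermal equilibrium measures, the moments of the centered energy are polynomials in $1/N$. A conformal change of the coupling constant and Markov's inequality for polynomials carry this property over to the partition function.
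\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Setting of the problem}
Fix $P>0$. For a confining potential $V:\R\to\R$, we study the integral
\begin{equation}\label{def:Z}
\mcal{Z}_N[V]\defi\int_{\R^N}\prod_{i<j}|x_i-x_j|^{\frac{2P}{N}}\prod_{i=1}^Ne^{-V(x_i)}\diff x_i .
\end{equation}
The normalized integrand is the density $p_N^V$ of the $\beta$-ensemble $\P_N^V$ with $\beta=2P/N$. Energy and entropy are both of order $N$ in this regime, and the leading behavior of \eqref{def:Z} is governed \cite{Gar19,GM22} by
\begin{equation}\label{def:E}
\mcal{E}_V(\mu)\defi\int V\diff\mu-P\iint\log|x-y|\diff\mu(x)\diff\mu(y)+\int\log\frac{\diff\mu}{\diff x}\diff\mu .
\end{equation}
Here $\mu$ is a probability measure, and $\mcal{E}_V(\mu)=+\infty$ unless $\mu$ has a density and the three integrals converge absolutely. The minimizer $\mu_V$, with density $\rho_V$, is the \textit{thermal equilibrium measure}.

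The main theorem of \cite{Dwo24} (Theorem 1.4 there) expands $\log\mcal{Z}_N[V]$ to all orders in $1/N$ and computes two coefficients, for $V(x)=x^2/2+\phi(x)$ with $\phi\in H^\infty(\R)=\bigcap_nH^n(\R)$. Our purpose is to prove that theorem by a much shorter route.

\subsection{Assumptions}
Only the growth of the potential matters for the expansion.

\begin{assumption}\label{ass}
The function $V:\R\to\R$ is measurable, and $V(x)-(P+1)\log(1+x^2)$ is bounded from below.
\end{assumption}

Put $\omega(x)\defi\sqrt{1+x^2}$, and let $\nu$ be the probability measure with density proportional to $\omega^{2P}e^{-V}$. Assumption \ref{ass} says that there is a constant $A$ with
\begin{equation}\label{def:A}
\frac{\diff\nu}{\diff x}\leq A\,\omega^{-2}.
\end{equation}
If $\phi$ is bounded, the same $A$ works for all the potentials $x^2/2+t\phi(x)$, $t\in[0,1]$.

\subsection{Main results}
Define
\begin{equation}\label{def:g}
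\begin{gathered}
\ell(x,y)\defi-\log|x-y|,\qquad U(x)\defi\int\ell(x,y)\diff\mu_V(y),\qquad I\defi\int U\diff\mu_V,\\
g(x,y)\defi\ell(x,y)-U(x)-U(y)+I,
\end{gathered}
\end{equation}
and let $G$ be the operator with kernel $g$ on $L^2(\mu_V)$. We will see that $G$ is nonnegative and Hilbert--Schmidt. If $(\kappa_a)$ are its eigenvalues, then $\det_2(1+2PG)\defi\prod_a(1+2P\kappa_a)e^{-2P\kappa_a}$.

\begin{theorem}[Expansion of the partition function]\label{thm:main}
Under Assumption \ref{ass}, there is a unique real sequence $(c_i)_{i\geq0}$ such that, for every $K\geq0$,
\[
\boxed{\frac1N\log\mcal{Z}_N[V]=\sum_{i=0}^K\frac{c_i}{N^i}+O\big(N^{-(K+1)}\big).}
\]
Its first two terms are $c_0=-\mcal{E}_V(\mu_V)$ and $c_1=PI-\frac12\log\det_2(1+2PG)$.
\end{theorem}

In \cite{Dwo24}, the coefficient $c_1$ is written in terms of the \textit{master operator}
\begin{equation}\label{def:Xi}
\Xi[f]\defi f'+(\log\rho_V)'f+2P\Big(\mcal{H}[f\rho_V]-\av{\mcal{H}[f\rho_V]}_{\mu_V}\Big),\qquad \mcal{H}[h](x)\defi\mathrm{p.v.}\!\int\frac{h(y)}{y-x}\diff y,
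\end{equation}
where $\av{h}_\mu\defi\int h\diff\mu$. We let $\Xi$ act on the locally absolutely continuous $f\in L^1(\mu_V)$ such that $(f\rho_V)'/\rho_V\in L^2(\mu_V)$. For the potentials of the next theorem, it is a bijection onto the mean-zero functions of $L^2(\mu_V)$, see Lemma \ref{lem:Xi}. Following the notation of \cite{Dwo24}, we set
\[
\widetilde{\Xi^{-1}}[h]\defi\Xi^{-1}\big[h-\av{h}_{\mu_V}\big],\qquad\mcal{D}[f](x,y)\defi\frac{f(x)-f(y)}{x-y},\qquad\Theta^{(2)}[k](x)\defi k(x,x),
\]
and a subscript $1$ means that an operator acts on the first variable.

\begin{theorem}[The subleading term through the master operator]\label{thm:c1}
Let $\phi\in H^\infty(\R)$ and $V_t(x)\defi x^2/2+t\phi(x)$. Denote by $\mu_t$ and $\Xi_t$ the equilibrium measure and the master operator of $V_t$. For $V=V_1$,
\[
\boxed{c_1=g_1(P)-P\int_0^1\bigg[\av{\widetilde{\Xi_t^{-1}}[\phi]'}_{\mu_t}+\av{\Theta^{(2)}\circ\widetilde{\Xi_{t,1}^{-1}}\Big[\partial_2\mcal{D}\circ\widetilde{\Xi_t^{-1}}[\phi]\Big]}_{\mu_t}\bigg]\diff t,}
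\]
where $g_1(P)\defi\gamma P+\frac12\log\Gamma(1+P)$ and $\gamma$ is Euler's constant.
\end{theorem}

Together, Theorems \ref{thm:main} and \ref{thm:c1} contain \cite[Theorem 1.4]{Dwo24}. The first also covers potentials such as $x^4$, a case left open in the conclusion of that paper.

\begin{remark}\label{rem:sign}
The Gaussian constant $g_1(P)$ is printed in \cite{Dwo24} as
\[
\frac{\gamma P}2+\frac{\log(1+P)}2+\frac12\sum_{j\geq1}\Big(\log\Big(1+\frac{P+1}j\Big)-\log\Big(1+\frac1j\Big)-\frac Pj\Big).
\]
By the Weierstrass product, this equals $-\frac12\log\Gamma(1+P)$, which contradicts Mehta's formula \eqref{eq:mehta} when $\phi=0$. Reversing the signs of the last two terms gives the value in Theorem \ref{thm:c1}. As for $\Xi^{-1}$, it always denotes the inverse of \eqref{def:Xi}. Our domain contains that of \cite{Dwo24}, so the two inverses agree, and \eqref{eq:inverse} gives the integral representation with its correct sign.
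\end{remark}

\subsection{Connection with the literature}

\paragraph{Loop equations.}
The proof in \cite{Dwo24} adapts the method developed for fixed $\beta$ in \cite{BG13}. It needs a concentration bound, estimates on $\Xi^{-1}$ in Sobolev norms of every order, an induction over the loop equations, and continuity of $\rho_V$ and of all constants with respect to $V$. Loop equations also give the expansion at intermediate temperatures \cite{DLP26}. We know of no other proof of the expansion to all orders for \eqref{def:Z}. None of these four steps occurs in our proof of Theorem \ref{thm:main}. To reach the formula of Theorem \ref{thm:c1}, we use the first loop equation, which goes back to \cite{Joh98}, and two derivatives of one function. The master operator at high temperature was first inverted in \cite{HL21,DM24}, and a form of \eqref{eq:inverse} appears in \cite{DM24}.

\paragraph{Mean-field partition functions.}
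For regular interactions, the constant term is classical \cite{Bol86,BB90}, and higher orders are treated in \cite{AL05}. Bounds on the centered partition function that are uniform in $N$ were proved in \cite{JW18} for small bounded kernels, in \cite{DG25} for logarithmic kernels, and in \cite{DJ26} for small square-integrable kernels. The limit was identified at every temperature in \cite{DGR26,WZ26}, with an error $O(N^{-c})$ for logarithmic kernels in \cite{DGR26}. The determinant formula for $c_1$ is therefore not new. Our derivation of it follows these papers and the limit theorem of \cite{DyM83}, except that the uniform bound is a by-product of our argument.

We share three other standard devices with this literature: the splitting around the thermal equilibrium measure \cite{AS21}, the vanishing of terms in which an index occurs only once \cite{JW18}, and the lower bound on the energy by regularization \cite{Ons39,DG25}.

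\paragraph{The polynomial method.}
Chen, Garza-Vargas, Tropp and van Handel \cite{CGTH24} showed how Markov's inequality turns bounds on polynomials in $1/N$ into expansions for random matrices. Lemma \ref{lem:markov} is their argument. They decompose a test function into Chebyshev polynomials, whereas our variables are unbounded and we decompose a Laplace transform into powers of a conformal variable. Conformal changes of the coupling constant are familiar from the resummation of perturbation series and from Barvinok's interpolation method \cite{Bar16}. Analyticity in the coupling is also used in \cite{Gro26} to find the constant term at small coupling. Our contribution is to combine these ideas into the criterion of Theorem \ref{thm:criterion}, whose hypotheses are easily checked for the log-gas.

\subsection{Outline of the proof}
An exact identity gives
\[
\mcal{Z}_N[V]=e^{-N\mcal{E}_V(\mu_V)}\,\E\,e^{-PS_N},
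\]
where $S_N$ is the centered energy of $N$ independent points with law $\mu_V$. The $n$-th moment of $S_N$ is a polynomial in $1/N$ of degree at most $n$. The exponential series need not converge, so we cannot simply sum these polynomials.

However, $z\mapsto\E e^{-zPS_N}$ is holomorphic, and bounded by a power of $N$, in a fixed strip containing $0$ and $1$. Mapping the unit disc onto this strip gives
\[
\E e^{-PS_N}=N^q\sum_{n\geq0}Q_n(1/N)\,r^n,\qquad|r|<1,
\]
where the $Q_n$ are polynomials of degree at most $n+q$, uniformly bounded at the points $1/N$. By Markov's inequality, their Taylor coefficients and remainders of any fixed order grow only polynomially in $n$. The factor $r^n$ absorbs this growth, so the series can be expanded term by term.

\subsection{Notations and conventions}
We write $\mu=\mu_V$, $\rho=\rho_V$ and $\mu_N=\frac1N\sum_i\delta_{x_i}$. Expectations under $\mu^{\otimes N}$ and $\P_N^V$ are denoted by $\E$ and $\E_N^V$. The scalar product of the real space $L^2(\mu)$ is $(\cdot,\cdot)_\mu$, and $\Pi h\defi h-\av{h}_\mu$. For a symmetric kernel $k\in L^2(\mu^{\otimes2})$, let
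\[
\dot k(x)\defi\int k(x,y)\diff\mu(y),\qquad\bar k\defi\int\dot k\diff\mu,\qquad k^\circ(x,y)\defi k(x,y)-\dot k(x)-\dot k(y)+\bar k .
\]
Thus $k^\circ$ has mean zero in each variable, and $\dot\ell=U$, $\bar\ell=I$, $\ell^\circ=g$. Unless stated otherwise, constants $C$ depend only on $P$ and $A$, and may change from line to line.

\medskip\noindent\textbf{Outline of the paper.}
Section \ref{sec:apriori} establishes three properties of $S_N$, and Section \ref{sec:criterion} shows that they imply an expansion. Theorem \ref{thm:main} is completed in Section \ref{sec:proof}, and Theorem \ref{thm:c1} is proved in Section \ref{sec:master}. Appendix \ref{app} contains the standard construction of $\mu_V$.

\section{A priori bounds on the energy}\label{sec:apriori}

\subsection{Equilibrium measure}
We need two facts about the logarithmic kernel. The first is positivity. For $\eta>0$, let
\[
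\ell_\eta(x,y)\defi-\frac12\log\big((x-y)^2+\eta^2\big)=-\log\eta-\int_0^\infty\big(1-\cos s(x-y)\big)e^{-\eta s}\frac{\diff s}s .
\]
If $\sigma$ is a finite signed measure with total mass zero and $\int\log\omega\diff|\sigma|<\infty$, Fubini's theorem gives
\begin{equation}\label{eq:positive}
\iint\ell_\eta\diff\sigma^{\otimes2}=\int_0^\infty\Big|\int e^{\mathrm{i}sx}\diff\sigma(x)\Big|^2e^{-\eta s}\frac{\diff s}s\geq0 .
\end{equation}
By dominated convergence, $\iint\ell\diff\sigma^{\otimes2}\geq0$ as well, provided that $\ell\in L^1(|\sigma|^{\otimes2})$.

The second is exponential integrability. Set
\[
\Lambda(x,y)\defi\ell(x,y)+\log\omega(x)+\log\omega(y)=-\log|\sin(\arctan x-\arctan y)|\geq0 .
\]
By \eqref{def:A} and the change of variable $y=\tan s$,
\begin{equation}\label{eq:M}
\sup_x\int e^{\Lambda(x,y)/2}\diff\nu(y)\leq M\defi A\int_0^\pi\frac{\diff s}{\sqrt{\sin s}}<\infty .
\end{equation}

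\begin{lemma}\label{lem:eq}
The functional $\mcal{E}_V$ has a unique minimizer $\mu$. For some $\lambda\in\R$,
\[
\rho=e^{\lambda-V-2PU},\qquad\mcal{E}_V(\mu)=\lambda-PI,\qquad C^{-1}\nu\leq\mu\leq C\nu,\qquad|U+\log\omega|\leq C .
\]
\end{lemma}

The proof is in Appendix \ref{app}. The lemma and \eqref{eq:M} show that $\dot\Lambda$ is bounded. Since $g=\Lambda^\circ$, we get $|g|\leq\Lambda+C$, and therefore
\begin{equation}\label{eq:integrability}
\|\rho\|_\infty\leq C,\qquad|I|\leq C,\qquad\int e^{|U|/2}\diff\mu\leq C,\qquad\sup_x\int e^{|g(x,y)|/2}\diff\mu(y)\leq C .
\end{equation}
In particular $\ell,g\in L^2(\mu^{\otimes2})$, so $G$ is Hilbert--Schmidt. Positivity with $\sigma=(\Pi u)\mu$ gives $(u,Gu)_\mu\geq0$.

\subsection{The centered energy}
For a symmetric $k\in L^2(\mu^{\otimes2})$, define
\begin{align}
S_N[k]&\defi\frac1N\sum_{i\neq j}k(x_i,x_j)-2\sum_i\dot k(x_i)+N\bar k\label{def:S}\\
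&=\frac1N\sum_{i\neq j}k^\circ(x_i,x_j)+\frac1N\sum_i\big(\bar k-2\dot k(x_i)\big).\label{eq:hoeffding}
\end{align}
This is $N\iint k\diff(\mu_N-\mu)^{\otimes2}$ with the diagonal terms removed. Write $S_N\defi S_N[\ell]$. Substituting $e^{-V}=\rho\,e^{2PU-\lambda}$ in \eqref{def:Z} and using \eqref{def:S}, we obtain
\begin{equation}\label{eq:split}
\mcal{Z}_N[V]=e^{-N\mcal{E}_V(\mu)}\,\E e^{-PS_N},\qquad\frac{\diff\P_N^V}{\diff\mu^{\otimes N}}=\frac{e^{-PS_N}}{\E e^{-PS_N}} .
\end{equation}

\begin{proposition}\label{prop:three}
The following hold for all $N\geq1$.
\begin{enumerate}[label=(\alph*)]
\item For each $n\geq0$, $\E S_N^n$ is the value at $1/N$ of a polynomial of degree at most $n$ that does not depend on $N$.
\item $\E e^{|S_N|/4}\leq C^N$.
\item $S_N\geq-\log N-C$ almost surely.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By \eqref{eq:hoeffding}, $NS_N=\sum_{i,j=1}^Nh_{ij}$, where $h_{ij}=g(x_i,x_j)$ for $i\neq j$ and $h_{ii}=I-2U(x_i)$. These variables have all moments, by \eqref{eq:integrability}. The expectation of $h_{i_1i_2}\cdots h_{i_{2n-1}i_{2n}}$ depends only on the partition $\pi$ of $\{1,\dots,2n\}$ that records which indices are equal. Calling it $E_\pi$, and writing $|\pi|$ for the number of blocks, we have for every $N\geq1$
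\[
\E S_N^n=N^{-n}\sum_\pi E_\pi\,N(N-1)\cdots(N-|\pi|+1).
\]
An index that occurs only once lies in a factor $g$, and integrating over that variable gives zero. Thus $E_\pi\neq0$ requires every block to have at least two elements, so that $|\pi|\leq n$.

(b) By \eqref{eq:hoeffding},
\[
e^{|S_N|/4}\leq e^{|I|/4}\prod_{j=1}^N\Big(e^{|U(x_j)|/2}\prod_{i<j}e^{|g(x_i,x_j)|/2}\Big)^{1/N}.
\]
Integrate over $x_N,x_{N-1},\dots,x_1$ in this order. The $j$-th bracket is a product of at most $N$ functions of $x_j$. By H\"older's inequality and \eqref{eq:integrability}, each integration contributes at most $C$.

(c) We have $S_N[\ell_\eta]=N\iint\ell_\eta\diff(\mu_N-\mu)^{\otimes2}+\log\eta\geq\log\eta$ by \eqref{eq:positive}. The kernel $\ell-\ell_\eta$ is nonnegative, and $\int(\ell-\ell_\eta)(x,y)\diff y=\pi\eta$. Dropping the two nonnegative terms in \eqref{def:S} gives $S_N[\ell-\ell_\eta]\geq-2\pi N\eta\|\rho\|_\infty$. Add the two bounds and take $\eta=1/N$.
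\end{proof}

\section{From polynomial moments to asymptotic expansions}\label{sec:criterion}
This section is independent of the model. We use Markov's inequality \cite[Chapter 3]{Che66}: a real polynomial $Q$ of degree at most $d$ satisfies $\max_J|Q'|\leq\frac{2d^2}{|J|}\max_J|Q|$ on every compact interval $J$.

\begin{lemma}\label{lem:markov}
Let $d\geq1$, and let $Q(x)=\sum_j\alpha_jx^j$ be a real polynomial of degree at most $d$ with $|Q(1/N)|\leq1$ for all integers $N\geq1$. Then, for all $m\geq0$ and $N\geq1$,
\[
|\alpha_m|\leq\frac{2(4d^4)^m}{m!},\qquad\Big|Q(1/N)-\sum_{j<m}\frac{\alpha_j}{N^j}\Big|\leq7\Big(\frac{4d^4}N\Big)^m .
\]
\end{lemma}

\begin{proof}
Let $J=[0,1/(2d^2)]$. Markov's inequality reads $\max_J|Q'|\leq4d^4\max_J|Q|$. Every point of $J$ is within $1/(8d^4)$ of a point $1/N\in J$. Hence $\max_J|Q|\leq1+\frac12\max_J|Q|$, that is, $\max_J|Q|\leq2$. Iterating Markov's inequality gives $\max_J|Q^{(m)}|\leq2(4d^4)^m$. This proves the first bound and, by Taylor's formula, the second one for $N\geq2d^2$. If $N<2d^2$, then $y\defi4d^4/N\geq1$, and the remainder is at most $1+2\sum_{j<m}y^j/j!\leq7y^m$.
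\end{proof}

\begin{theorem}[Expansion criterion]\label{thm:criterion}
Let $B\geq1$, and let $(X_N)_{N\geq1}$ be real random variables such that, for all $N\geq1$:
\begin{enumerate}[label=(\alph*)]
\item $\E X_N^n=m_n(1/N)$ for every $n\geq0$, where $m_n$ is a polynomial of degree at most $n$;
\item $\E e^{|X_N|/B}\leq e^{BN}$;
\item $X_N\leq B(1+\log N)$ almost surely.
\end{enumerate}
Then there are real numbers $(b_j)_{j\geq0}$ such that, for all $K\geq0$ and $N\geq1$,
\[
\boxed{\Big|\E e^{X_N}-\sum_{j<K}\frac{b_j}{N^j}\Big|\leq\frac{C_{B,K}}{N^K},}
\]
where $C_{B,K}$ depends only on $B$ and $K$. In particular, $\E e^{X_N}\leq C_{B,0}$.
\end{theorem}

\begin{proof}
\textbf{Step 1: a uniform exponential moment.}
Let $n\geq1$. For $1\leq j\leq n+1$, hypothesis (b) gives $|\E X_j^n|\leq n!\,B^ne^{Bj}\leq n!\,(Be^{2B})^n$. By (a), $N^n\E X_N^n$ is a polynomial in $N$ of degree at most $n$. Lagrange interpolation at the nodes $1,\dots,n+1$ therefore gives, for $N>n+1$,
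\[
|\E X_N^n|\leq\sum_{j=1}^{n+1}\frac{j^n\,|\E X_j^n|}{(j-1)!\,(n+1-j)!}\leq\frac{2^n(n+1)^n}{n!}\max_{j\leq n+1}|\E X_j^n| .
\]
Since $(n+1)^n\leq e^nn!$, we get $|\E X_N^n|\leq n!\,(2Be^{2B+1})^n$ for all $N\geq1$. With $\delta\defi(4Be^{2B+1})^{-1}$, it follows that
\[
\E e^{\delta|X_N|}\leq2\,\E\cosh(\delta X_N)\leq2\sum_{n\geq0}4^{-n}<3 .
\]

\textbf{Step 2: a convergent series of polynomials.}
Let $q\defi\lceil2B\rceil$. By Step 1 and (c), the function $F_N(z)\defi\E e^{zX_N}$ is holomorphic in the strip $\Sigma\defi\{-\delta<\operatorname{Re}z<2\}$, where
\[
|F_N(z)|\leq3+(eN)^{2B}\leq LN^q,\qquad L\defi3+e^{2B}.
\]
Let $\psi$ be the conformal map of the unit disc onto $\Sigma$ with $\psi(0)=0$ and $\psi'(0)>0$. By symmetry, its Taylor coefficients are real and $r\defi\psi^{-1}(1)$ lies in $(-1,1)$. Both $\psi$ and $r$ depend only on $B$.

Near $w=0$ we have $F_N(\psi(w))=\sum_jm_j(1/N)\psi(w)^j/j!$, and only the terms $j\leq n$ contribute to the coefficient of $w^n$. The Taylor series on the unit disc thus has the form
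\begin{equation}\label{eq:series}
N^{-q}F_N(\psi(w))=\sum_{n\geq0}Q_n(1/N)\,w^n,
\end{equation}
where $Q_n(x)=\sum_{j=q}^{n+q}\alpha_{n,j}x^j$ is a real polynomial that does not depend on $N$. The left-hand side is bounded by $L$, so Cauchy's estimate gives $|Q_n(1/N)|\leq L$ for all $n$ and $N$.

\textbf{Step 3: expansion term by term.}
Apply Lemma \ref{lem:markov} to $Q_n/L$, with $d=n+q$. Its first bound shows that the series $b_j\defi\sum_n\alpha_{n,j+q}\,r^n$ converge absolutely. Its second bound, with $m=K+q$, and \eqref{eq:series} at $w=r$ give
\begin{align*}
\Big|\E e^{X_N}-\sum_{j<K}\frac{b_j}{N^j}\Big|&\leq N^q\sum_{n\geq0}|r|^n\,\Big|Q_n(1/N)-\sum_{j<K+q}\frac{\alpha_{n,j}}{N^j}\Big|\\
&\leq\frac{7L}{N^K}\sum_{n\geq0}|r|^n\big(4(n+q)^4\big)^{K+q}.
\end{align*}
The last sum is finite and depends only on $B$ and $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

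\subsection{Existence of the expansion}
By Proposition \ref{prop:three}, Theorem \ref{thm:criterion} applies to $X_N=-PS_N$, with $B$ depending only on $P$ and $A$. Hence $\E e^{-PS_N}$ has an expansion $\sum_jb_jN^{-j}$ to all orders. Jensen's inequality and \eqref{eq:hoeffding} give $\E e^{-PS_N}\geq e^{-P\E S_N}=e^{PI}$, so $b_0>0$. Taking logarithms in \eqref{eq:split} proves the expansion, with
\[
c_0=-\mcal{E}_V(\mu),\qquad c_1=\log b_0 .
\]
The coefficients of an asymptotic expansion are unique, so it only remains to compute $b_0$.

\subsection{The subleading term}
Let $(e_a)_{a\geq0}$ be an orthonormal basis of $L^2(\mu)$ with $Ge_a=\kappa_ae_a$ and $e_0=1$, so that $\kappa_0=0$. Write $k_{ab}$ for the coefficients of a kernel $k$ in the basis $(e_a\otimes e_b)$, and set
\[
\tau_0\defi0,\qquad\tau_a\defi(1+2P\kappa_a)^{-1}\quad(a\geq1).
\]
The first assertion below completes the proof of Theorem \ref{thm:main}. The second is used in Section \ref{sec:master}.

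\begin{lemma}\label{lem:limit}
We have $b_0=e^{PI}\det_2(1+2PG)^{-1/2}$. Moreover, for every symmetric $k\in L^2(\mu^{\otimes2})$,
\[
\big|\E_N^VS_N[k]\big|\leq C\|k\|_{L^2(\mu^{\otimes2})},\qquad\lim_{N\to\infty}\E_N^VS_N[k]=-\sum_{a\geq0}(1-\tau_a)k_{aa}.
\]
\end{lemma}

\begin{proof}
Let $\xi_0=0$, let $(\xi_a)_{a\geq1}$ be independent standard Gaussian variables, and put
\[
S[k]\defi\sum_{a,b\geq0}k_{ab}(\xi_a\xi_b-\delta_{ab}).
\]
By orthogonality and \eqref{eq:hoeffding}, both $S[k]$ and $S_N[k]$ have $L^2$ norm at most $5\|k\|_{L^2(\mu^{\otimes2})}$. If only finitely many $k_{ab}$ are nonzero, then
\[
S_N[k]=\sum_{a,b}k_{ab}\Big(N\av{e_a}_{\mu_N-\mu}\av{e_b}_{\mu_N-\mu}-\av{e_ae_b}_{\mu_N}\Big).
\]
Under $\mu^{\otimes N}$, this converges in law to $S[k]$, by the central limit theorem and the law of large numbers. The $L^2$ bounds extend the convergence to every $k$. By linearity in $k$, the pair $(S_N,S_N[k])$ converges in law to $(S[\ell],S[k])$.

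Theorem \ref{thm:criterion}, applied to $-4PS_N$, gives $\E e^{-4PS_N}\leq C$. With \eqref{eq:split} and the Cauchy--Schwarz inequality, this proves the bound on $\E_N^VS_N[k]$. It also shows that $e^{-PS_N}$ and $S_N[k]e^{-PS_N}$ are bounded in $L^{4/3}$, so their expectations converge to those of their limits.

Finally, $S[\ell]=-I+\sum_{a\geq1}\kappa_a(\xi_a^2-1)$, and $\E e^{-s\kappa_a(\xi_a^2-1)}=e^{s\kappa_a}(1+2s\kappa_a)^{-1/2}$ for $s>0$. As $\sum_a\kappa_a^2<\infty$, the product of these numbers converges for every $s>0$. The partial products of $e^{-PS[\ell]}$ are therefore bounded, and convergent, in every $L^p$ with $p<\infty$. This gives $b_0$. Under the probability measure with density $e^{-PS[\ell]}/b_0$, the $\xi_a$ are independent centered Gaussian variables with variances $\tau_a$. Integrating $S[k]$ term by term gives the stated limit.
\end{proof}

\begin{remark}[Linear statistics]
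Although we do not need it, the method also gives \cite[Theorem 1.2]{Dwo24}, for every bounded measurable $h$ on $\R^p$. The bounded variable $Y_N\defi\int h\diff(\mu_N-\mu)^{\otimes p}$ is a linear combination of averages $N^{-s}\sum h_s(x_{i_1},\dots,x_{i_s})$ with $s\leq p$. When such an average is inserted in the proof of Proposition \ref{prop:three}(a), the contributing partitions have at most $n+s$ blocks. So $\E[Y_NS_N^n]$ is a polynomial in $1/N$ of degree at most $n+p$. Steps 2 and 3 above then apply to $\E[Y_Ne^{-zPS_N}]$, with degrees increased by $p$, and show that $\E_N^VY_N$ has an expansion to all orders. In $\E Y_N^2$, terms with an unrepeated index vanish, so $\E Y_N^2=O(N^{-p})$. By the Cauchy--Schwarz inequality, the expansion contains no power $N^{-i}$ with $i<p/2$.
\end{remark}

\section{Proof of Theorem \ref{thm:c1}}\label{sec:master}
We now take $V=V_t$ with $t\in[0,1]$, and omit $t$ from the notation when it is fixed. Constants may depend on $P$ and $\phi$, but not on $t$. By Lemma \ref{lem:eq}, $\rho$ is bounded above and below by constant multiples of $\omega^{2P}e^{-x^2/2}$.

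\subsection{Inverse of the master operator}
We recall that $\mcal{H}$ is skew-adjoint on $L^2(\R)$ and bounded on each $H^n(\R)$. Also, for $u\in L^2(\mu)$, the function $x\mapsto\int\ell(x,y)u(y)\diff\mu(y)$ has weak derivative $\mcal{H}[u\rho]$.

Let $\mcal{R}\defi(1+2PG)^{-1}\Pi$, so that $\mcal{R}e_a=\tau_ae_a$. The identity $\mcal{R}=\Pi-2PG\mcal{R}$ can be written as
\begin{equation}\label{eq:R}
\mcal{R}[h](x)=h(x)-(r_x,h)_\mu,\qquad r_x\defi1+2P\,\mcal{R}[g(x,\cdot)] .
\end{equation}
The map $x\mapsto g(x,\cdot)\in L^2(\mu)$ is bounded by \eqref{eq:integrability}. It is continuous, because $\ell(x,\cdot)$ depends continuously on $x$ in measure and is locally bounded in $L^4(\mu)$. Hence $x\mapsto r_x\in L^2(\mu)$ is bounded and continuous too.

\begin{lemma}\label{lem:Xi}
The operator $\Xi$ is a bijection onto $\Pi L^2(\mu)$, and for $h\in L^2(\mu)$,
\begin{equation}\label{eq:inverse}
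\widetilde{\Xi^{-1}}[h](x)=\frac1{\rho(x)}\int_{-\infty}^x\mcal{R}[h]\diff\mu=-\frac1{\rho(x)}\int_x^{\infty}\mcal{R}[h]\diff\mu .
\end{equation}
The function $f\defi\widetilde{\Xi^{-1}}[\phi]$ is of class $C^2$, with $|f|+|f'|\leq C$ and $|f''|\leq C\omega$.
\end{lemma}

\begin{proof}
Let $\theta\defi(\log\rho)'=-V'-2P\mcal{H}[\rho]$. From $\rho\in L^2(\R)$ we get $\rho'=\theta\rho\in L^2(\R)$, so $\mcal{H}[\rho]\in H^1(\R)$. Then $\rho''=(\theta'+\theta^2)\rho\in L^2(\R)$, so $\mcal{H}[\rho]\in H^2(\R)$. Thus $\theta$ is of class $C^1$, with $|\theta|\leq C\omega$ and $|\theta'|\leq C$.

The map $v\mapsto u=(v\rho)'/\rho$ is a bijection from the domain of $\Xi$ onto $\Pi L^2(\mu)$. Its inverse is given by $v\rho(x)=\int_{-\infty}^xu\diff\mu=-\int_x^\infty u\diff\mu$, and this function decays faster than any power. An integration by parts gives $\mcal{H}[v\rho](x)=\int\ell(x,y)u(y)\diff\mu(y)$. Therefore $\Xi[v]=(1+2PG)u$. Since $G\geq0$, bijectivity and \eqref{eq:inverse} follow.

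Now take $u=\mcal{R}[\phi]$, which is bounded by \eqref{eq:R}. We have $u'=\phi'-2P\mcal{H}[u\rho]\in L^2(\R)$. Hence $u\rho\in H^1(\R)$, and so $u'\in H^1(\R)$ is bounded and continuous. By \eqref{eq:inverse} and the Gaussian tails of $\rho$, we have $|f|\leq C/\omega$. The remaining claims follow from $f'=u-\theta f$ and $f''=u'-\theta'f-\theta f'$.
\end{proof}

\subsection{The first correction to the mean}
Let $f=\widetilde{\Xi^{-1}}[\phi]$ and $k\defi\mcal{D}[f]$, that is, $k(x,y)=\int_0^1f'(x+s(y-x))\diff s$. By Lemma \ref{lem:Xi}, $k$ is symmetric and of class $C^1$, with $|k|\leq C$ and $|\partial_2k(x,y)|\leq C(\omega(x)+\omega(y))$.

\begin{proposition}\label{prop:mean}
The quantity $\E_N^V\sum_i\Pi\phi(x_i)$ is bounded uniformly in $N$ and $t$. As $N\to\infty$, it converges to
\[
P\Big(\av{f'}_\mu+\av{\Theta^{(2)}\circ\widetilde{\Xi_1^{-1}}[\partial_2k]}_\mu\Big).
\]
\end{proposition}

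\begin{proof}
We have $\dot k=\mcal{H}[f\rho]-f\mcal{H}[\rho]$, and $\bar k=2\av{\mcal{H}[f\rho]}_\mu$ by skew-adjointness. So \eqref{def:Xi} reads $\Pi\phi=\Xi[f]=f'-V'f+2P\dot k-P\bar k$. With \eqref{def:S}, this gives
\[
\sum_i\Pi\phi(x_i)+PS_N[k]=\sum_i(f'-V'f)(x_i)+\frac PN\sum_{i\neq j}k(x_i,x_j)=\frac1{p_N^V}\sum_i\partial_i\big(f(x_i)\,p_N^V\big).
\]
The right-hand side has mean zero under $\P_N^V$. Indeed, $p_N^V$ is absolutely continuous in each variable and has Gaussian decay, and the singularities $|x_i-x_j|^{2P/N-1}$ of its derivatives are integrable. Thus $\E_N^V\sum_i\Pi\phi(x_i)=-P\,\E_N^VS_N[k]$.

Lemma \ref{lem:limit} now gives the uniform bound, and convergence to $PT$ with $T\defi\sum_a(1-\tau_a)k_{aa}$. By \eqref{eq:R}, $(r_x,e_a)_\mu=(1-\tau_a)e_a(x)$, so Parseval's identity yields
\[
T=\int\big(r_x,k(\cdot,x)\big)_\mu\diff\mu(x).
\]

To compute this integral, set $W(x,y)\defi\int_{-\infty}^x\mcal{R}[k(\cdot,y)]\diff\mu$. By \eqref{eq:R}, the integrand is bounded and jointly continuous. As it has mean zero, $W(x,x)\to0$ when $x\to\pm\infty$. The map $y\mapsto k(\cdot,y)\in L^2(\mu)$ is of class $C^1$ by dominated convergence, so $W$ is of class $C^1$. By \eqref{eq:R} and \eqref{eq:inverse},
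\[
\frac{\diff}{\diff x}W(x,x)=\Big(f'(x)-\big(r_x,k(\cdot,x)\big)_\mu+\widetilde{\Xi_1^{-1}}[\partial_2k](x,x)\Big)\rho(x).
\]
The first two terms in the bracket are bounded. The third, multiplied by $\rho(x)$, is at most $C\omega(x)\,\mu(\{|y|\geq|x|\})^{1/2}$ in absolute value, by \eqref{eq:inverse} and the Cauchy--Schwarz inequality. All three are therefore integrable, and integration over $\R$ gives $T=\av{f'}_\mu+\big\langle\Theta^{(2)}\circ\widetilde{\Xi_1^{-1}}[\partial_2k]\big\rangle_\mu$.
\end{proof}

\subsection{Interpolation with the Gaussian potential}
Let $\varepsilon(t)\defi\mcal{E}_{V_t}(\mu_t)$. By minimality, $\varepsilon(s)\leq\varepsilon(t)+(s-t)\av{\phi}_{\mu_t}$ for all $s,t\in[0,1]$. So $\varepsilon$ is Lipschitz, and $\varepsilon'(t)=\av{\phi}_{\mu_t}$ almost everywhere. Since $\partial_t\log\mcal{Z}_N[V_t]=-\E_N^{V_t}\sum_i\phi(x_i)$, we obtain
\[
\Big[\log\mcal{Z}_N[V_t]+N\varepsilon(t)\Big]_{t=0}^{t=1}=-\int_0^1\E_N^{V_t}\sum_i\big(\phi(x_i)-\av{\phi}_{\mu_t}\big)\diff t .
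\]
Let $N\to\infty$. By Theorem \ref{thm:main}, the left-hand side tends to $c_1[V_1]-c_1[V_0]$. By Proposition \ref{prop:mean} and dominated convergence, the right-hand side tends to the integral term in Theorem \ref{thm:c1}.

It remains to find $c_1[V_0]$. Mehta's formula \cite[(17.6.7)]{Meh04} states that
\begin{equation}\label{eq:mehta}
\mcal{Z}_N[V_0]=(2\pi)^{N/2}\prod_{j=1}^N\frac{\Gamma(1+jP/N)}{\Gamma(1+P/N)} .
\end{equation}
The trapezoidal rule and $\Gamma'(1)=-\gamma$ give
\[
\log\mcal{Z}_N[V_0]=N\Big(\frac{\log2\pi}2+\int_0^1\log\Gamma(1+Ps)\diff s\Big)+\frac12\log\Gamma(1+P)+\gamma P+O(N^{-1}).
\]
Hence $c_1[V_0]=g_1(P)$, and Theorem \ref{thm:c1} is proved.\qed

\section{Conclusion and open questions}
The expansion of $\log\mcal{Z}_N[V]$ follows from the three properties in Proposition \ref{prop:three}, none of which involves a derivative of $V$. Two questions remain. Our bounds on the coefficients grow factorially, and we do not know for which potentials the series $\sum_ic_iN^{-i}$ converges. Also, Riesz kernels have no exponential moments, so Theorem \ref{thm:criterion} does not apply to them. It would be interesting to find the form of the corrections to the limit obtained in \cite{DGR26,WZ26} in that case.

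\appendix
\section{Appendix: construction of the equilibrium measure}\label{app}
Existence and uniqueness of $\mu_V$ are known under stronger assumptions, see \cite{GM22}. We include a proof that gives the uniform bounds used above.

\begin{proof}[Proof of Lemma \ref{lem:eq}]
Let $\mcal{L}$ be the operator with kernel $\Lambda$ on $L^2(\nu)$. By \eqref{eq:M}, it is Hilbert--Schmidt and $\mcal{L}1\leq M$. On the closed, bounded, convex set
\[
\mcal{K}\defi\big\{h\in L^2(\nu):\ 0\leq h\leq e^{2PM},\ \av{h}_\nu=1\big\},
\]
define $\Phi(h)\defi e^{-2P\mcal{L}h}/\av{e^{-2P\mcal{L}h}}_\nu$. For $h\in\mcal{K}$, we have $0\leq\mcal{L}h\leq Me^{2PM}$ and $\av{\mcal{L}h}_\nu\leq M$. By Jensen's inequality, the denominator lies in $[e^{-2PM},1]$, so $\Phi(\mcal{K})\subset\mcal{K}$. Since $\mcal{L}$ is compact and $s\mapsto e^{-2Ps}$ is Lipschitz on $[0,\infty)$, the map $\Phi$ is continuous with relatively compact image. Schauder's theorem provides a fixed point $h$, and $C^{-1}\leq h\leq C$.

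Put $\mu=h\nu$ and define $U$, $I$ from $\mu$ as in \eqref{def:g}. Then $\mcal{L}h=U+\log\omega+\av{\log\omega}_\mu$. This gives $|U+\log\omega|\leq C$, and $\rho=e^{\lambda-V-2PU}$ for some $\lambda$. For small $s>0$, the function $|V|\omega^{2P}e^{-V}$ is at most a constant times the integrable function $\omega^{-2+s}$, by Assumption \ref{ass}. So $V$ and $\log\rho$ belong to $L^1(\mu)$, and $\mcal{E}_V(\mu)$ is finite.

Let $\mu'$ be any probability measure with $\mcal{E}_V(\mu')<\infty$. Then $\log\omega\in L^1(\mu')$ by Assumption \ref{ass}, and $\ell\in L^1(\mu\otimes\mu')$ because $\mcal{L}h$ is bounded. Substituting $V=\lambda-2PU-\log\rho$ in \eqref{def:E}, we find
\[
\mcal{E}_V(\mu')=\lambda-PI+P\iint\ell\diff(\mu'-\mu)^{\otimes2}+\int\log\frac{\diff\mu'}{\diff\mu}\diff\mu' .
\]
The double integral is nonnegative by \eqref{eq:positive}. The last term is a relative entropy, and is positive unless $\mu'=\mu$. Thus $\mu$ is the unique minimizer, and $\mcal{E}_V(\mu)=\lambda-PI$.
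\end{proof}

\end{document}
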